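\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\dv}{\operatorname{div}}

\title{Uniform convergence of diffusion synthetic acceleration\\ on unstructured meshes and across material interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diffusion synthetic acceleration (DSA) is the standard iterative method for particle transport in scattering media. Its efficiency has been explained by Fourier analysis and asymptotic expansions. We prove that, for upwind discontinuous Galerkin discretizations on shape-regular simplicial meshes, DSA contracts at a rate bounded away from one independently of the mesh size, the optical thickness of the cells, the number of ordinates and the scattering ratio. The bound is also independent of the jumps of the cross section between materials, provided that the materials are arranged quasi-monotonically, none is a void, and the ordinates resolve the corners of the interfaces. The proof treats scattering as a metric term and constructs a splitting that is stable in the transport and scattering energies simultaneously. For the undiscretized problem we show that the infinite-medium rate $0.2247$ holds on every convex polytope with constant total cross section, and that DSA degenerates on a checkerboard.
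\end{abstract}

\noindent\textbf{Keywords.} radiative transfer, diffusion synthetic acceleration, nearly singular problem, subspace correction, discontinuous Galerkin method

\noindent\textbf{MSC codes.} 65F08, 65N30, 65N55, 82D75

\section{Introduction}

This paper concerns iterative methods for the following family of transport problems: Find the angular flux $\psi_\theta$, vanishing on the inflow boundary, such that
\begin{equation}\label{eq:transport}
\theta\cdot\nabla\psi_\theta+\sigma\psi_\theta=\sigma_s\phi+q\quad\text{in }\Omega,\qquad \phi=\av{\psi_\theta}.
\end{equation}
Here $\theta$ is the direction of flight and $\av{\cdot}$ is the average over directions. The total cross section $\sigma=\sigma_s+\sigma_a$ is the sum of nonnegative scattering and absorption parts. For a given right-hand side, \eqref{eq:transport} decouples into one advection problem per direction, and solving these is called a \emph{sweep}. Repeated sweeps reduce the error by the scattering ratio $c=\sup\sigma_s/\sigma$ per step, and they stall in optically thick media with $c\approx1$. \emph{Diffusion synthetic acceleration} (DSA) follows each sweep with the solution of one scalar diffusion problem.

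The method goes back to Kopp \cite{Kopp} and Alcouffe \cite{Alcouffe} and is used throughout reactor physics and radiative transfer; see the review \cite{AL}. In an infinite homogeneous medium, Fourier analysis gives the convergence factor $0.2247c$. Discretized versions are assessed in the same way on periodic grids, and otherwise by experiment \cite{AL,WR}.

The rigorous results known to us on bounded domains are of two kinds. The first are asymptotic. They describe the preconditioned operator in limits such as $\sigma\to\infty$ on a fixed mesh \cite{ABDH,Brown}, and \cite{HSMT} does so for discontinuous Galerkin (DG) methods. The second hold in every regime, but they guarantee only the factor $c$ of the unaccelerated iteration \cite{PS,DPS}. Heterogeneous media are a further difficulty. Azmy \cite{Azmy} showed for a class of difference schemes that no nearest-neighbour diffusion preconditioner is robust for alternating thick and thin layers. A similar degradation at material discontinuities is documented in \cite{WWM}, and a remedy for voids is tested in \cite{SHH}. To our knowledge, two questions have remained open. Does DSA on unstructured meshes converge uniformly in the mesh and the cross sections, even in a homogeneous medium? And can such a bound survive arbitrarily large jumps of $\sigma$?

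We answer both questions affirmatively, the second under explicit conditions on the medium. Our starting point is the analysis of metric-perturbed problems $A_1+\gamma A_0$ by Budi\v{s}a, Hu, Kuchta, Mardal and Zikatanov \cite{BHKMZ}, which builds on \cite{LWXZ}. There, robustness in $\gamma$ follows when the corrections capture the kernel of $A_0$ and one splitting is stable in both $A_0$ and $A_1$. In \eqref{eq:transport} the metric term is scattering, and its kernel consists of the isotropic fluxes. The reading of DSA as a correction in that subspace is known \cite{PS}. What we supply is the stable splitting, which has to pass from derivatives along single directions to a full gradient with constants independent of $h$ and $\sigma$.

Section~\ref{sec:examples} presents three model media. Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}, and its proof. Section~\ref{sec:impl} returns to the model media with a sharp rate and a counterexample, and Section~\ref{sec:concl} concludes.

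\section{Motivating examples}\label{sec:examples}

\subsection{Homogeneous medium}
Let $\sigma=\sigma_s=1$ on $\RR^d$. A sweep multiplies the Fourier mode $\xi$ by $r(\xi)$, and the diffusion approximation replaces this factor by $r_D(\xi)$. The convergence factor of DSA is then $\rho_\mu$, where
\begin{equation}\label{eq:fourier}
r(\xi)=\av{\frac1{1+(\theta\cdot\xi)^2}},\qquad r_D(\xi)=\frac1{1+|\xi|^2/3},\qquad \rho_\mu=\sup_{\xi\ne0}\frac{r(\xi)-r_D(\xi)}{1-r_D(\xi)} .
\end{equation}
For exact angular integration, $r(\xi)=\arctan|\xi|/|\xi|$ and $\rho_\mu\approx0.2247$ \cite{AL}. This calculation accounts for neither boundaries nor meshes.

\subsection{Inclusions and channels}
A fuel pin in a moderator, or a channel of light material in an opaque wall, has a cross section that jumps by orders of magnitude. One mesh then contains cells with $\sigma h\ll1$ next to cells with $\sigma h\gg1$, so no single asymptotic regime applies.

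\subsection{Checkerboard}
Two light regions inside an opaque material may touch at a point. Diffusion conducts well through such a contact, whereas very few particles fly through it. This example marks a limit of the method.

\section{Two-level analysis of DSA}\label{sec:main}

We first describe the discretization and the admissible media. We then derive uniform convergence from two conditions, and verify these in turn.

\subsection{Preliminaries}\label{sec:prelim}

Let $\Omega\subset\RR^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope. The average $\av\cdot$ is taken with respect to a probability measure $\mu$ on the closed unit ball that is invariant under $\theta\mapsto-\theta$ and satisfies $\av{\theta\otimes\theta}=\frac13I$. This covers the uniform measure on the sphere, its projection to the plane, and the usual discrete ordinate rules with positive weights.

Let $\mathcal T_h$ be a conforming shape-regular simplicial mesh, not necessarily quasi-uniform. Let $V_h$ consist of the discontinuous piecewise polynomials of degree at most $p\ge0$, and let $\Pi$ be the $L^2$ projection onto $V_h$. We assume that $\sigma>0$ and $\sigma_s$ are constant on each element, and write $\ell=1/\sigma$ for the mean free path. The $L^2(\Omega)$ inner product is $(\cdot,\cdot)$, the $L^2(X)$ norm is $\|\cdot\|_X$, and
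\[
\|v\|_\sigma^2=(\sigma v,v),\qquad \|v\|_\ell^2=(\ell v,v).
\]
A second subscript $X$ restricts these integrals to $X\cap\Omega$.

Functions on $\Omega$ are extended by zero. Every face $F$, boundary faces included, has a unit normal $\nu_F$. The jump $[v]$ is the trace on the side from which $\nu_F$ points away minus the other trace, and $\{v\}$ is the mean of the two traces. For elementwise $H^1$ functions put
\begin{align}
N_\theta(u,v)&=(\theta\cdot\nabla_hu,v)-\sum_F\int_F(\theta\cdot\nu_F)[u]\{v\}
=-(u,\theta\cdot\nabla_hv)+\sum_F\int_F(\theta\cdot\nu_F)\{u\}[v],\label{eq:N}\\
J_\theta(u,v)&=\frac12\sum_F\int_F|\theta\cdot\nu_F|\,[u][v].\notag
\end{align}
We identify forms on $V_h$ with operators through $(\cdot,\cdot)$, and abbreviate $J_\theta(u)=J_\theta(u,u)$, and likewise for other symmetric forms. The upwind DG operator is $T_\theta=N_\theta+J_\theta+\sigma$. With $R=\av{T_\theta^{-1}}$, the discrete problem is $\phi=R(\sigma_s\phi+q)$ for $q\in V_h$. Given a positive definite diffusion form $b$ on $V_h$ with operator $L$, one step of DSA is
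\begin{equation}\label{eq:dsa}
\phi^{m+1/2}=R(\sigma_s\phi^m+q),\qquad
\phi^{m+1}=\phi^{m+1/2}+(L+\sigma_a)^{-1}\sigma_s(\phi^{m+1/2}-\phi^m).
\end{equation}

\paragraph{The diffusion form.}
For each face $F$, let $K_F$ be an adjacent element with the largest $\sigma$. Set $\ell_F=\ell|_{K_F}$, $h_F=\operatorname{diam}F$ and $\beta_F=\av{|\theta\cdot\nu_F|}\in[\frac13,1]$. Define $Gw\in V_h^d$ by
\[
(Gw,g)=(\nabla_hw,g)-\sum_{F\not\subset\partial\Omega}\int_F[w]\,g|_{K_F}\cdot\nu_F\qquad\forall g\in V_h^d,
\]
and let
\[
b_0(w)=\tfrac13\|Gw\|_\ell^2+\sum_F\beta_F\|[w]\|_F^2,\qquad
\tn w^2=\|\nabla_hw\|_\ell^2+\sum_F\Big(1+\frac{\ell_F}{h_F}\Big)\|[w]\|_F^2 .
\]
The form $b_0$ is a local DG discretization \cite{CS} of $-\dv(\frac1{3\sigma}\nabla w)$ with Marshak's boundary condition. It is positive definite and has no free parameter. We call a symmetric form $b$ \emph{admissible} if
\begin{equation}\label{eq:adm}
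b_0(w)\le b(w)\le C_b\tn w^2\qquad\forall w\in V_h .
\end{equation}
Section~\ref{sec:kernel} shows that $b_0$ and an interior penalty form are admissible.

\paragraph{The medium.}
Let $\Omega$ be partitioned into fixed open polyhedral sets $\Omega_1,\dots,\Omega_n$, possibly disconnected, which the mesh resolves. We assume that
\begin{equation}\label{eq:levels}
\gamma_i\le\sigma\le\Lambda\gamma_i\ \text{ on }\Omega_i,\qquad 0<\gamma_0\le\gamma_1\le\dots\le\gamma_n .
\end{equation}
The numbers $\gamma_0$ and $\Lambda$ are fixed, while $\gamma_1,\dots,\gamma_n$ are arbitrary. Choose an open ball $B\supset\overline\Omega$ and put
\[
U_k=B\setminus\bigcup_{i>k}\overline{\Omega_i},\qquad k=0,\dots,n .
\]
Thus $U_k$ consists of the surrounding vacuum $U_0$ and the $k$ lightest materials. We make two assumptions.
\begin{itemize}
\item[(M1)] Each $U_k$ is a Lipschitz open set, not necessarily connected. Its outer normal is denoted by $\nu_k$.
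\item[(M2)] There are $r_0,\mu_0>0$ such that, for each $k<n$ and each ball $Q$ of radius $r_0$, the set
\[
\Theta_{k,Q}=\{\theta:\ \theta\cdot\nu_k\ge0\text{ a.e. on }\partial U_k\cap\Omega\cap Q\}
\quad\text{satisfies}\quad\int_{\Theta_{k,Q}}\theta\otimes\theta\,d\mu\ge\mu_0I .
\]
\end{itemize}
Assumption (M1) is a form of the quasi-monotonicity of Dryja, Sarkis and Widlund \cite{DSW}. Assumption (M2) says that enough ordinates cross each corner of an interface. Given (M1), it holds for exact integration and for all sufficiently fine rules (Section~\ref{sec:incl}). Both assumptions are automatic if $n=1$, that is, for an arbitrary medium of contrast at most $\Lambda$.

In this section, constants hidden in $\lesssim$ depend only on the partition, $\gamma_0$, $\Lambda$, $r_0$, $\mu_0$, $p$, $C_b$ and the shape regularity.

\subsection{Convergence of the two-level method}\label{sec:conv}

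Define the transport energy in direction $\theta$ by
\begin{equation}\label{eq:E}
E_\theta(\psi)=J_\theta(\psi)+\sup_{0\neq g\in V_h}\frac{N_\theta(\psi,g)^2}{\|g\|_\sigma^2+J_\theta(g)},\qquad\psi\in V_h .
\end{equation}
Put $R_D=(L+\sigma)^{-1}$ and
\[
\cS(\phi)=\big((\sigma-\sigma R\sigma)\phi,\phi\big),\qquad \cS_D(\phi)=\big((\sigma-\sigma R_D\sigma)\phi,\phi\big).
\]
The following lemma is a discrete version of the classical even-parity principle.

\begin{lemma}\label{lem:var}
The operator $R$ is symmetric, and for $\phi\in V_h$
\[
\cS(\phi)=\av{\min_{\psi\in V_h}\big(E_\theta(\psi)+\|\psi-\phi\|_\sigma^2\big)},\qquad
\cS_D(\phi)=\min_{w\in V_h}\big(b(w)+\|w-\phi\|_\sigma^2\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:N}, $N_\theta$ is skew, so $T_{-\theta}=T_\theta^*$. With $H=\sigma+J_\theta$ we have $\frac12(T_\theta^{-1}+T_\theta^{-*})=T_\theta^{-1}HT_\theta^{-*}$. The inverse of this operator is
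\[
T_\theta^*H^{-1}T_\theta=H+N_\theta^*H^{-1}N_\theta=\sigma+E_\theta .
\]
The symmetry of $\mu$ gives $R=\av{(\sigma+E_\theta)^{-1}}$. Both formulas now follow by computing the minima.
\end{proof}

So $\cS$ is the reduction to $\phi$ of an energy on pairs $(\psi,\phi)$ with two parts. One is $\av{E_\theta(\psi_\theta)}$. The other is the metric term $\av{\|\psi_\theta-\phi\|_\sigma^2}$, which dominates for large $\sigma$ and has the isotropic pairs $(w,w)$ as its kernel. The counterparts of the two conditions in \cite{BHKMZ} are as follows.
\begin{itemize}
\item[(I)] \textbf{Kernel condition.} The diffusion form bounds the energy on the kernel:
\[
\av{E_\theta(w)}\le b(w)\qquad\forall w\in V_h .
\]
\item[(II)] \textbf{Stable decomposition condition.} Every $\phi\in V_h$ has a splitting $\phi=w+(\phi-w)$, $w\in V_h$, with
\[
b(w)+\|\phi-w\|_\sigma^2\le C_s\,\cS(\phi).
\]
\end{itemize}

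\begin{remark}
The trivial choice $w=\phi$ fails when $\sigma h\ll1$. An oscillation on the mesh scale has $\cS(\phi)\le\|\phi\|_\sigma^2$, while $b(\phi)$ can be of size $(\sigma h)^{-2}\|\phi\|_\sigma^2$. The function $w$ has to be a smoothing of $\phi$ on the scale $\ell$, and this scale jumps at interfaces.
\end{remark}

We measure the error by $|e|_*^2=(S_*e,e)$, where $S_*=\sigma_s-\sigma_sR_D\sigma_s$. Since $R_D<\sigma^{-1}$, this is a norm for the restriction of $e$ to the elements with $\sigma_s>0$. By \eqref{eq:err} below, that restriction determines the next error everywhere.

\begin{theorem}\label{thm:abstract}
Assume (I) and (II), and let $\rho=1-1/C_s$. Then the errors of \eqref{eq:dsa} satisfy $|e^{m+1}|_*\le c\rho\,|e^m|_*$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:var}, condition (I) gives $\cS\le\cS_D$ and condition (II) gives $\cS_D\le C_s\cS$. Equivalently,
\begin{equation}\label{eq:order}
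0\le R-R_D\le\rho\,(\sigma^{-1}-R_D).
\end{equation}
Let $Z=\sigma_s(R-R_D)\sigma_s$. Since $\sigma_s^2/\sigma\le c\sigma_s$ and $c\le1$, we obtain
\begin{equation}\label{eq:Z}
0\le Z\le\rho\,(\sigma_s^2/\sigma-\sigma_sR_D\sigma_s)\le c\rho\,S_* .
\end{equation}
The operator $X=I+(L+\sigma_a)^{-1}\sigma_s$ is the inverse of $I-R_D\sigma_s$. By \eqref{eq:dsa},
\begin{equation}\label{eq:err}
e^{m+1}=e^m+X(R\sigma_s-I)e^m=X(R-R_D)\sigma_se^m .
\end{equation}
Hence $S_*e^{m+1}=Ze^m$. The Cauchy--Schwarz inequality for $Z$ and \eqref{eq:Z} yield
\[
|e^{m+1}|_*^2=(Ze^m,e^{m+1})\le c\rho\,|e^m|_*|e^{m+1}|_* .\qedhere
\]
\end{proof}

Propositions~\ref{prop:I} and~\ref{prop:II} below verify the two conditions, and so prove our main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:levels}, (M1) and (M2), and let $b$ be admissible. There is $\rho<1$, depending only on the partition, $\gamma_0$, $\Lambda$, $r_0$, $\mu_0$, $p$, $C_b$ and the shape regularity, such that
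\[
|e^{m+1}|_*\le c\rho\,|e^m|_* .
\]
In particular, $\rho$ is independent of the mesh size, of $\gamma_1,\dots,\gamma_n$, of $\sigma_s$ and of the number of ordinates. If $n=1$, then $\rho$ depends only on $\Omega$, $\Lambda$, $p$, $C_b$ and the shape regularity.
\end{theorem}

\subsection{Kernel condition}\label{sec:kernel}

\begin{proposition}\label{prop:I}
Every admissible form satisfies (I).
\end{proposition}

\begin{proof}
Let $w,g\in V_h$. On an interior face, $g|_{K_F}-\{g\}=\pm\frac12[g]$. On a boundary face, $\{g\}=\pm\frac12[g]$. Comparing \eqref{eq:N} with the definition of $G$ therefore gives
\begin{align*}
|N_\theta(w,g)|&\le|(\theta\cdot Gw,g)|+J_\theta(w)^{1/2}J_\theta(g)^{1/2}\\
&\le\big(\|\theta\cdot Gw\|_\ell^2+J_\theta(w)\big)^{1/2}\big(\|g\|_\sigma^2+J_\theta(g)\big)^{1/2}.
\end{align*}
Thus $E_\theta(w)\le\|\theta\cdot Gw\|_\ell^2+2J_\theta(w)$. The average of the right-hand side is $b_0(w)$.
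\end{proof}

We now exhibit admissible forms. Write $Gw=\nabla_hw-\mathcal Lw$. Testing the definition of $G$ with $\ell\mathcal Lw$ and using the discrete trace inequality on $K_F$, we find
\[
\|\mathcal Lw\|_\ell^2\le\eta_0\sum_{F\not\subset\partial\Omega}\frac{\ell_F}{h_F}\|[w]\|_F^2,
\]
with $\eta_0$ depending only on $p$ and the shape regularity. Hence $b_0$ is admissible. Expanding $\|Gw\|_\ell^2$ shows that, for any fixed $\eta\ge\eta_0$, so is the weighted interior penalty form (compare \cite{ESZ})
\[
b_{\rm IP}(w)=\frac13\|\nabla_hw\|_\ell^2+\sum_{F\not\subset\partial\Omega}\frac{\ell_F}3\int_F\Big(\frac{\eta}{h_F}[w]^2-2[w]\,\nabla w|_{K_F}\cdot\nu_F\Big)+\sum_F\beta_F\|[w]\|_F^2 .
\]
Note that its penalty contains the \emph{smaller} of the two adjacent mean free paths.

\subsection{Stable decomposition condition}\label{sec:stable}

The splitting is first constructed in $H^1_0(\Omega)$ and then projected to $V_h$. Because of this, optically thick and thin cells need no separate treatment.

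\subsubsection{Estimates in one direction}

For $K\in\mathcal T_h$, $g\in H^1(K)$ and any $z\in V_h$ we have
\begin{equation}\label{eq:proj}
\|\nabla\Pi g\|_K\lesssim\|\nabla g\|_K,\qquad
\|g-\Pi g\|_{\partial K}^2\lesssim\min\{h_K\|\nabla g\|_K,\ \|g-z\|_K\}\,\|\nabla g\|_K .
\end{equation}
Indeed, the first bound and $\|g-\Pi g\|_K\lesssim h_K\|\nabla g\|_K$ follow from the Poincar\'e and inverse inequalities. For the second bound, apply the trace inequality $\|f\|_{\partial K}^2\lesssim\|f\|_K(\|\nabla f\|_K+h_K^{-1}\|f\|_K)$ to $f=g-\Pi g$, and use $\|f\|_K\le\|g-z\|_K$. We write
\[
\varepsilon(g)^2=\sum_K\|g-\Pi g\|_{\partial K}^2,\qquad\text{so that}\qquad \varepsilon(g)^2\lesssim\|g\|_\Omega\|\nabla_hg\|_\Omega .
\]

The first lemma allows test functions outside $V_h$.

\begin{lemma}\label{lem:weak}
For $\psi\in V_h$ and elementwise $H^1$ functions $g$,
\[
|N_\theta(\psi,g)|\lesssim E_\theta(\psi)^{1/2}\big(\|g\|_\sigma+J_\theta(g)^{1/2}+\varepsilon(g)\big).
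\]
\end{lemma}

\begin{proof}
Since $\theta\cdot\nabla_h\psi\in V_h$, only face terms remain in $N_\theta(\psi,g-\Pi g)$, and they are $\lesssim J_\theta(\psi)^{1/2}\varepsilon(g)$. To bound $N_\theta(\psi,\Pi g)$, use \eqref{eq:E} together with $\|\Pi g\|_\sigma\le\|g\|_\sigma$ and $J_\theta(\Pi g)^{1/2}\lesssim J_\theta(g)^{1/2}+\varepsilon(g)$.
\end{proof}

The second lemma controls the flux on the light side of an interface. It uses weighted test functions in the manner of Johnson, N\"avert and Pitk\"aranta \cite{JNP}.

\begin{lemma}\label{lem:trace}
Let $\Gamma=\partial U_k\cap\Omega$. Let $\chi$ be Lipschitz with $0\le\chi\le1$ and $|\nabla\chi|\lesssim1$, and suppose that $\chi\,\theta\cdot\nu_k\ge0$ on $\Gamma$. Let $\psi\in V_h$, and let $w\in H^1(U_k)$ vanish on $U_0$. Put $e=\psi-w$ on $U_k$ and $e=0$ elsewhere. Then, with the trace of $e$ taken from $U_k$,
\[
\mathcal X:=\int_\Gamma\chi\,|\theta\cdot\nu_k|\,e^2\ \lesssim\ \mathcal Y:=E_\theta(\psi)+\|\nabla w\|_{\ell,U_k}^2+\|e\|_\sigma^2 .
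\]
\end{lemma}

\begin{proof}
Orient the faces in $\Gamma$ by $\nu_k$. On a face with $U_k$ on both sides, which may be a face on $\partial\Omega$, we have $[\psi]=[e]$ and $[e]\{e\}=\frac12[e^2]$. On a face with $U_k$ on neither side, or with $U_0$ on one side and no part of $U_k$ on the other, both traces of $e$ vanish. Integration by parts on each element thus gives
\begin{equation}\label{eq:weighted}
N_\theta(\psi,\chi e)=\tfrac12\mathcal X+(\theta\cdot\nabla w,\chi e)-\tfrac12(\theta\cdot\nabla\chi,e^2)-\tfrac12\int_\Gamma\chi\,(\theta\cdot\nu_k)[\psi]\,e .
\end{equation}
Since $\|e\|_\Omega^2\le\gamma_0^{-1}\|e\|_\sigma^2$, the last three terms are $\lesssim\mathcal Y+(\mathcal X\mathcal Y)^{1/2}$ in absolute value.

We estimate the left-hand side by Lemma~\ref{lem:weak}. The description of the jumps above gives $J_\theta(\chi e)\lesssim J_\theta(\psi)+\mathcal X$, and it remains to bound $\varepsilon(\chi e)$. On an element $K$ in $\overline{U_k}$ write $\chi e=\chi_Ke+f$, where $\chi_K$ is a value of $\chi$ on $K$. We have $e-\Pi e=-(w-\Pi w)$, so \eqref{eq:proj} with $z=\psi$ yields
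\[
\|e-\Pi e\|_{\partial K}^2\lesssim\|e\|_K\|\nabla w\|_K .
\]
The same identity, the inverse inequality for $\Pi e$ and \eqref{eq:proj} give $h_K\|\nabla e\|_K\lesssim\|e\|_K+h_K\|\nabla w\|_K$. Hence
\[
\|f\|_K\lesssim h_K\|e\|_K,\qquad\|\nabla f\|_K\lesssim\|e\|_K+h_K\|\nabla w\|_K .
\]
As $h_K\le\operatorname{diam}\Omega$, \eqref{eq:proj} gives $\|f-\Pi f\|_{\partial K}^2\lesssim\|e\|_K^2+\|e\|_K\|\nabla w\|_K$. Summing over $K$ and using $\sigma\ell=1$, we obtain $\varepsilon(\chi e)^2\lesssim\mathcal Y$.

Now \eqref{eq:weighted} implies $\mathcal X\lesssim\mathcal Y+(\mathcal X\mathcal Y)^{1/2}$, and the claim follows.
\end{proof}

\subsubsection{Construction of the splitting}

We build $w$ one material at a time, from the lightest to the densest. We use Stein's extension operator $\mathcal E_k$ of the Lipschitz set $U_k$. It is bounded both from $L^2(U_k)$ to $L^2(\RR^d)$ and from $H^1(U_k)$ to $H^1(\RR^d)$ \cite[Ch.~VI]{Stein}. We also use the two inequalities of Lemma~\ref{lem:necas} in the appendix.

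\begin{proposition}\label{prop:glue}
For every $\phi\in V_h$ there is $w\in H^1_0(\Omega)$ with
\begin{equation}\label{eq:glue}
\|\nabla w\|_\ell^2+\|w-\phi\|_\sigma^2\lesssim\cS(\phi).
\end{equation}
If $n=1$, the constant does not depend on $\gamma_0$.
\end{proposition}

\begin{proof}
Let $\psi_\theta$ be the minimizers in Lemma~\ref{lem:var}. Put $\cS_\theta=E_\theta(\psi_\theta)+\|\psi_\theta-\phi\|_\sigma^2$ and $\cS=\cS(\phi)=\av{\cS_\theta}$. We construct functions $w_k\in H^1(U_k)$ that vanish on $U_0$ and satisfy
\begin{equation}\label{eq:ind}
\|\nabla w_k\|_{\ell,U_k}^2+\|w_k-\phi\|_{\sigma,U_k}^2\lesssim\cS .
\end{equation}
We start from $w_0=0$, and $w=w_n$ is the required function.

Suppose that $w_k$ is given. Put $U=U_{k+1}$, $t=1/\gamma_{k+1}$ and
\[
\|g\|_{1,t}^2=t^{-1}\|g\|_U^2+t\|\nabla g\|_U^2 .
\]
By \eqref{eq:levels} we have $t\lesssim1$, $\sigma\le\Lambda/t$ on $U\cap\Omega$, and $\sigma\ge1/t$ on $\Omega_{k+1}$.

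\emph{Step 1: extension of $w_k$.} Let $z\in H^1_0(U)$. The zero extension of $z|_\Omega$ jumps only on $\partial\Omega$, where $|\{\psi_\theta\}|=\frac12|[\psi_\theta]|$ and $\|z\|_{\partial\Omega}\lesssim\|z\|_{H^1}$. The second formula in \eqref{eq:N} and Lemma~\ref{lem:weak} give
\begin{equation}\label{eq:step1}
|(\phi,\theta\cdot\nabla z)|\lesssim E_\theta(\psi_\theta)^{1/2}\big(\|z\|_\sigma+\|z\|_{H^1}\big)+\|\phi-\psi_\theta\|_\Omega\|\nabla z\|_\Omega .
\end{equation}
The right-hand side is $\lesssim t^{-1/2}\cS_\theta^{1/2}\|z\|_{H^1}$. Every vector field $g$ satisfies $\dv g=3\av{\theta\cdot\nabla(\theta\cdot g)}$. Hence Lemma~\ref{lem:necas}(a) yields
\[
t\|\phi-\bar\phi\|_U^2\lesssim\cS,
\]
where $\bar\phi$ equals the mean of $\phi$ on each component of $U$. On $U_k\cap\Omega$ we have $t\lesssim\ell$ and $t\lesssim\sigma$, and on $U_0$ we have $w_k=\phi=0$. With \eqref{eq:ind} we conclude that $t\|w_k-\bar\phi\|_{H^1(U_k)}^2\lesssim\cS$. Therefore $W=\bar\phi+\mathcal E_k(w_k-\bar\phi)\in H^1(U)$ satisfies
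\begin{equation}\label{eq:W}
W=w_k\ \text{ on }U_k,\qquad t\|\nabla W\|_U^2\lesssim\cS .
\end{equation}

\emph{Step 2: the defect.} Let $u=\phi-W$ on $\Omega_{k+1}$ and $u=0$ on $U_k$. We claim that
\begin{equation}\label{eq:defect}
\Big|\int_Uu\,\dv g\Big|\lesssim\cS^{1/2}\|g\|_{1,t}\qquad\forall g\in H^1_0(U)^d .
\end{equation}
Take a finite smooth partition of unity $\{\zeta_a\}$ on $\overline B$ subordinate to balls of radius $r_0/2$. Take cutoffs $\chi_a$, equal to one on these balls and supported in the concentric balls $Q_a$ of radius $r_0$. Put
\[
\Theta_a=\Theta_{k,Q_a},\qquad M_a=\int_{\Theta_a}\theta\otimes\theta\,d\mu,\qquad g_{a,\theta}=\zeta_a\,\theta\cdot M_a^{-1}g .
\]
By (M2) and $t\lesssim1$,
\begin{equation}\label{eq:divsplit}
\dv g=\sum_a\int_{\Theta_a}\theta\cdot\nabla g_{a,\theta}\,d\mu,\qquad\|g_{a,\theta}\|_{1,t}\lesssim\|g\|_{1,t}.
\end{equation}

Fix $a$ and $\theta\in\Theta_a$. Write $z=g_{a,\theta}$, $\psi=\psi_\theta$ and $\tilde z=z\mathbf 1_{\Omega_{k+1}}$. Let $\Sigma$ be the union of the faces that separate $\Omega_{k+1}$ from $U_k$, oriented by $\nu_k$. All other faces of $\partial\Omega_{k+1}$ lie in $\partial U$, where $z$ vanishes. So $\tilde z$ jumps only on $\Sigma$. The trace inequality on $U_k$ gives
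\[
\|z\|_\Sigma^2\lesssim\|z\|_{U_k}\|z\|_{H^1(U_k)}\lesssim\|z\|_{1,t}^2 .
\]
From \eqref{eq:N} and an integration by parts for $W$ we get
\begin{align*}
\int_Uu\,\theta\cdot\nabla z={}&\int_{\Omega_{k+1}}\big((\phi-\psi)\,\theta\cdot\nabla z+z\,\theta\cdot\nabla W\big)-N_\theta(\psi,\tilde z)\\
&-\int_\Sigma(\theta\cdot\nu_k)\big(\{\psi\}-W\big)z .
\end{align*}
The first integral is $\lesssim(\cS_\theta+\cS)^{1/2}\|z\|_{1,t}$, by \eqref{eq:W} and because $\sigma\ge1/t$ on $\Omega_{k+1}$. Lemma~\ref{lem:weak} gives the same bound for $N_\theta(\psi,\tilde z)$, since $\|\tilde z\|_\sigma$, $J_\theta(\tilde z)^{1/2}$ and $\varepsilon(\tilde z)$ are all $\lesssim\|z\|_{1,t}$.

On $\Sigma$ we have $\{\psi\}-W=e-\frac12[\psi]$, where $e$ is the trace of $\psi-w_k$ from $U_k$. This trace vanishes on $\Sigma\cap\partial\Omega$. Moreover, $\chi_a=1$ on the support of $z$. Lemma~\ref{lem:trace} with $\chi=\chi_a$ and \eqref{eq:ind} give
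\[
\int_{\Sigma\cap\Omega}\chi_a|\theta\cdot\nu_k|\,e^2\lesssim E_\theta(\psi)+\|\nabla w_k\|_{\ell,U_k}^2+\|\psi-w_k\|_{\sigma,U_k}^2\lesssim\cS_\theta+\cS .
\]
Hence the integral over $\Sigma$ is also $\lesssim(\cS_\theta+\cS)^{1/2}\|z\|_{1,t}$. Integrating over $\Theta_a$ and summing over $a$ in \eqref{eq:divsplit} proves \eqref{eq:defect}.

\emph{Step 3: correction.} By \eqref{eq:defect} and Lemma~\ref{lem:necas}(b), there is $v\in H^1(U)$ with
\[
t\|\nabla v\|_U^2+t^{-1}\|v-u\|_U^2\lesssim\cS .
\]
Since $u=0$ on $U_k$, this bounds $t^{-1}\|v\|_{U_k}^2$ as well. The boundedness of $\mathcal E_k$ in both norms and $t\lesssim1$ give $\|\mathcal E_k(v|_{U_k})\|_{1,t}^2\lesssim\cS$. Define
\[
w_{k+1}=W+v-\mathcal E_k(v|_{U_k})\in H^1(U).
\]
On $U_k$ this function equals $w_k$. On $\Omega_{k+1}$ we have $w_{k+1}-\phi=(v-u)-\mathcal E_k(v|_{U_k})$ and $1/t\le\sigma\le\Lambda/t$. Together with \eqref{eq:W}, this proves \eqref{eq:ind} for $k+1$ and completes the induction.

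\emph{The case $n=1$.} If $\gamma_1\ge1$, we may take $\gamma_0=1$. If $\gamma_1<1$, then $\sigma\le\Lambda$. Estimate \eqref{eq:step1}, which did not use $\gamma_0$, and Lemma~\ref{lem:necas}(a) on $B$ give
\[
\|\phi-\bar\phi\|_B^2\lesssim\av{E_\theta(\psi_\theta)+\|\phi-\psi_\theta\|_\Omega^2}.
\]
Since $\phi=0$ on $U_0$, we have $\|\phi\|_\Omega\lesssim\|\phi-\bar\phi\|_B$. Multiplying by $\gamma_1$ shows that $\|\phi\|_\sigma^2\lesssim\cS$, so $w=0$ satisfies \eqref{eq:glue}.
\end{proof}

\begin{proposition}\label{prop:II}
Every admissible form satisfies (II) with $C_s\lesssim1$. If $n=1$, the bound does not depend on $\gamma_0$.
\end{proposition}

\begin{proof}
Take $w$ from Proposition~\ref{prop:glue}. We show that $\Pi w$ gives the required splitting. We have $\|\Pi w-\phi\|_\sigma\le\|w-\phi\|_\sigma$, and $\|\nabla_h\Pi w\|_\ell\lesssim\|\nabla w\|_\ell$ by \eqref{eq:proj}. On every face, $[\Pi w]=[\Pi w-w]$. If $F$ is a face of $K$, then $\ell_F\le\ell|_K$ and $h_K\lesssim h_F$. The two alternatives in \eqref{eq:proj}, with $z=\phi$, give
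\[
\Big(1+\frac{\ell_F}{h_F}\Big)\|w-\Pi w\|_{\partial K}^2\lesssim\|w-\phi\|_K\|\nabla w\|_K+\|\nabla w\|_{\ell,K}^2\lesssim\|w-\phi\|_{\sigma,K}^2+\|\nabla w\|_{\ell,K}^2 .
\]
Summation gives $\tn{\Pi w}^2\lesssim\cS(\phi)$, and \eqref{eq:adm} concludes the proof.
\end{proof}

\subsection{On the use of DSA as a preconditioner}

Let $\sigma_s>0$ for simplicity. The discrete problem is then the symmetric system $(\sigma_s-\sigma_sR\sigma_s)\phi=\sigma_sRq$, whose operator is $S_*-Z$. The DSA preconditioner is
\[
S_*^{-1}=\sigma_s^{-1}+(L+\sigma_a)^{-1}.
\]
By \eqref{eq:Z}, the preconditioned system has condition number at most $1/(1-c\rho)$.

Replacing $(L+\sigma_a)^{-1}$ by a spectrally equivalent operator changes this bound by a fixed factor. The diffusion problem may therefore be solved inexactly. For the same reason, the conjugate gradient method converges uniformly whenever $b_0(w)\lesssim b(w)\lesssim\tn w^2$. When $n=1$, this covers modified interior penalty forms of the type used in \cite{WR}, provided that the penalty is large enough for coercivity.

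\section{Application to the model media}\label{sec:impl}

Sections~\ref{sec:hom} and~\ref{sec:check} concern the problem without spatial discretization. There $R$ is the exact sweep on $L^2(\Omega)$, and
\[
b(w)=\tfrac13\|\nabla w\|_\ell^2+\int_{\partial\Omega}\av{|\theta\cdot\nu|}w^2,\qquad w\in H^1(\Omega).
\]
Lemma~\ref{lem:var} holds with $w\in H^1(\Omega)$, with $\psi$ absolutely continuous on almost every chord parallel to $\theta$, and with
\[
E_\theta(\psi)=\|\theta\cdot\nabla\psi\|_\ell^2+\int_{\partial\Omega}|\theta\cdot\nu|\,\psi^2 .
\]
Indeed, on a chord parametrized by optical length $\tau\in(0,T)$, the mean of the two opposite sweeps has the kernel $\frac12e^{-|\tau-\tau'|}$. This is the Green's function of the form $\int_0^T(\psi'^2+\psi^2)+\psi(0)^2+\psi(T)^2$. Condition (I) holds with equality, and the proof of Theorem~\ref{thm:abstract} applies unchanged.

\subsection{Homogeneous medium}\label{sec:hom}

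On convex domains the Fourier prediction \eqref{eq:fourier} is a true upper bound.

\begin{theorem}\label{thm:sharp}
Let $\Omega$ be convex, let $\sigma$ be constant, and let $0\le\sigma_s\le\sigma$ be measurable. Then
\[
|e^{m+1}|_*\le c\rho_\mu|e^m|_* .
\]
Here $\rho_\mu\le\frac23$ for every $\mu$, and $\rho_\mu\approx0.2247$ for exact integration. No smaller constant is valid for all convex $\Omega$.
\end{theorem}

\begin{proof}
Rescale so that $\sigma=1$. Jensen's inequality gives $r\ge r_D$. Also
\[
1-r(\xi)\ge\frac{|\xi|^2/3}{1+|\xi|^2}\ge\frac13\big(1-r_D(\xi)\big),
\]
so $0\le\rho_\mu\le\frac23$. Let $f\in L^2(\Omega)$, with unitary Fourier transform $\hat f$. A ray that leaves $\Omega$ does not return, and hence $(Rf,f)=\int r|\hat f|^2$.

Let $w\in H^1(\RR^d)$ solve $w-\frac13\Delta w=f$. The outward normal prisms over the faces of $\Omega$ are disjoint. Integrating along their normals, and using $\av{|\theta\cdot\nu|}\le3^{-1/2}$, we get
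\[
\int_{\RR^d\setminus\Omega}\big(w^2+\tfrac13|\nabla w|^2\big)\ge\frac1{\sqrt3}\int_{\RR^d\setminus\Omega}|\nabla(w^2)|\ge\frac1{\sqrt3}\int_{\partial\Omega}w^2\ge\int_{\partial\Omega}\av{|\theta\cdot\nu|}w^2 .
\]
Consequently,
\[
(R_Df,f)\ge2(f,w)-\|w\|_\Omega^2-b(w)\ge2(f,w)-\int_{\RR^d}\big(w^2+\tfrac13|\nabla w|^2\big)=\int r_D|\hat f|^2 .
\]
By definition, $r-(1-\rho_\mu)r_D\le\rho_\mu$. Hence $R-(1-\rho_\mu)R_D\le\rho_\mu I$. Together with (I) this is \eqref{eq:order} for $\rho=\rho_\mu$, and the contraction follows as in Theorem~\ref{thm:abstract}.

For sharpness let $\sigma_s=\sigma$. The contraction factor is then the smallest $\rho$ in \eqref{eq:order}. For every $j\in C_c^\infty(\Omega)^d$, integration by parts and Young's inequality give
\[
(R_Df,f)\le\|f+\dv j\|_\Omega^2+3\|j\|_\Omega^2 .
\]
For fixed $f$ of compact support, the infimum of the right-hand side tends to $\int r_D|\hat f|^2$ as $\Omega$ increases to $\RR^d$. So a constant $\rho$ valid for all $\Omega$ satisfies $\int(r-r_D)|\hat f|^2\le\rho\int(1-r_D)|\hat f|^2$ for a dense set of $f$. This forces $\rho\ge\rho_\mu$.
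\end{proof}

\subsection{Inclusions and channels}\label{sec:incl}

Suppose that the interfaces are pairwise disjoint closed Lipschitz surfaces inside $\Omega$, possibly nested. Then (M1) holds for every ordering of the materials. For two materials, as in a channel crossing a wall, (M1) asks only that the dense one occupy a Lipschitz set.

Assume (M1). Near each of its points, $\partial U_k$ is a Lipschitz graph, so an open cone of directions has positive inner product with all nearby normals. By compactness there are $r_0>0$ and finitely many open cones such that each $\Theta_{k,Q}$ contains one of them. The exact angular measure has a positive definite second moment on every open cone. Thus (M2) holds for exact integration. By lower semicontinuity it also holds, with a common $\mu_0$, for all rules close enough to it in the weak topology.

If all interfaces are parallel to the coordinate planes, then two opposite normals cannot occur near one point. Each $\Theta_{k,Q}$ then contains an octant (a quadrant if $d=2$). In this case (M2) holds as soon as the ordinates in each octant span $\RR^d$, as they do for the level-symmetric rule $S_4$.

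In all these situations, Theorem~\ref{thm:main} gives a rate independent of the mesh size and of the contrast between the materials.

\subsection{Checkerboard}\label{sec:check}

Some condition on the arrangement of the materials is needed, even when there is no void. Let $\Omega=(-3,3)^2$ and $\Omega_1=(0,1)^2\cup(-1,0)^2$. Let $\sigma=1$ on $\Omega_1$ and $\sigma=\gamma\ge2$ elsewhere, and let $\sigma_s=\sigma$. The geometric assumptions fail only at the origin. The square root below is the one familiar from the conductivity of a checkerboard \cite{Keller}.

\begin{proposition}\label{prop:check}
For this medium the spectral radius of DSA is at least $1-C\gamma^{-1/2}\log\gamma$, where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Since $\sigma_s=\sigma$, the spectral radius equals $1-\inf\cS/\cS_D$. In polar coordinates $(\varrho,\alpha)$ let $\phi=\zeta(\varrho)a(\alpha)$, with smooth factors bounded by one. We take $\zeta=1$ on $[0,2]$ and $\zeta=0$ beyond $\frac52$. We take $a$ periodic, with $a=1$ on $[0,\frac\pi2]$ and $a=-1$ on $[\pi,\frac{3\pi}2]$. Then $\nabla\phi=0$ on $\Omega_1$, and $|\nabla\phi|\lesssim1/|x|$ everywhere.

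To bound $\cS(\phi)$ from above, we choose $\psi$ separately on each line parallel to $\theta$. On the lines at distance at least $1/\gamma$ from the origin, take $\psi=\phi$. Their total contribution is
\[
\lesssim\gamma^{-1}\int_{1/\gamma<|x|<3}|x|^{-2}\,dx\lesssim\gamma^{-1}\log\gamma .
\]
On any other line, let $s$ be arc length measured from the point nearest to the origin. Put $\tau(s)=|\int_0^s\sigma|\le\gamma|s|$ and $\psi=\min\{1,\tau\}\phi$. The contribution of this line is
\[
\lesssim\int_{\{\tau<1\}}\sigma\,ds+\gamma^{-1}\int_\RR\min\{1,\gamma|s|\}^2s^{-2}\,ds\lesssim1 .
\]
These lines fill a strip of width $2/\gamma$. Hence $\cS(\phi)\lesssim\gamma^{-1}\log\gamma$.

To bound $\cS_D(\phi)$ from below, let $w\in H^1(\Omega)$ and $P=\|\nabla w\|_\ell^2+\|w-\phi\|_\sigma^2$. For $0<\varrho<1$ put
\[
f(\varrho)=\frac2\pi\int_0^{\pi/2}\big(w(\varrho,\alpha)-w(\varrho,\alpha+\pi)\big)\,d\alpha .
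\]
The two quarter discs involved lie in $\Omega_1$, and $f(\varrho)^2\lesssim\int_0^{2\pi}|\partial_\alpha w|^2\,d\alpha$. Therefore
\[
\int_0^1\big(f'^2+(f-2)^2\big)\varrho\,d\varrho\lesssim P,\qquad\int_0^1f^2\,\frac{d\varrho}\varrho\lesssim\gamma P .
\]
The second bound forces $\liminf_{\varrho\to0}|f|=0$. So $\sup f^2\le2\int_0^1|ff'|\,d\varrho\lesssim\gamma^{1/2}P$. Combining this with the bound on $f-2$ gives $1\lesssim\gamma^{1/2}P$. Thus $\cS_D(\phi)\gtrsim\gamma^{-1/2}$.
\end{proof}

On sufficiently fine meshes, the same degeneration occurs for any discretization whose sweep and diffusion solve converge in $L^2$ as $h\to0$.

\section{Conclusions}\label{sec:concl}

We have proved that DSA for upwind DG discretizations converges uniformly in the mesh size, the optical thickness and the scattering ratio. Under (M1) and (M2), the rate is also uniform in the jumps of the cross section. The argument rests on a kernel condition and on a splitting that is stable in two energies at once. It also suggests how to build the diffusion operator at an interface: take the flux and the penalty from the denser side. Without spatial discretization, the classical factor $0.2247c$ is a rigorous bound on convex polytopes with constant $\sigma$, while a single point contact can destroy uniformity.

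The analysis covers one energy group with isotropic scattering. The constant in Theorem~\ref{thm:main} is not explicit, and it depends on the polynomial degree and on the partition. For $n\ge2$ it also depends on $\gamma_0$. Voids are therefore not covered, nor are the arbitrarily thin layers of \cite{Azmy}.

\appendix
\section{A parameter-dependent inequality for the gradient}

We use the following property of Bogovski\u\i's operator \cite{GHH}. On a bounded Lipschitz domain $U$ there is a linear map $\mathcal B$ from the functions in $L^2(U)$ with zero mean to $H^1_0(U)^d$ such that
\[
\dv\mathcal Bf=f,\qquad\|\mathcal Bf\|_{H^1(U)}\le C\|f\|_U,\qquad\|\mathcal Bf\|_U\le C\|f\|_{H^1(U)'} .
\]
On a bounded Lipschitz open set we apply $\mathcal B$ on each of the finitely many components. Part (a) below is Ne\v cas's inequality. Part (b) is the uniform inf-sup condition for the time-dependent Stokes problem, see \cite{MSW}. We include the short proof.

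\begin{lemma}\label{lem:necas}
Let $U$ be a bounded Lipschitz open set, $u\in L^2(U)$ and $t>0$. Let $\bar u$ equal the mean of $u$ on each component of $U$. With suprema over nonzero $g\in H^1_0(U)^d$, and with $C$ depending only on $U$,
\begin{align*}
&\text{(a)}\quad\|u-\bar u\|_U\le C\sup_g\frac{\int_Uu\,\dv g}{\|g\|_{H^1(U)}},\\
&\text{(b)}\quad\min_{v\in H^1(U)}\big(t\|\nabla v\|_U^2+t^{-1}\|v-u\|_U^2\big)\le C\sup_g\frac{\big(\int_Uu\,\dv g\big)^2}{t^{-1}\|g\|_U^2+t\|\nabla g\|_U^2}.
\end{align*}
\end{lemma}

\begin{proof}
For (a), take $g=\mathcal B(u-\bar u)$. For (b), let $v$ be the minimizer, $\mathcal K$ the minimum, and $f=t^{-1}(u-v)$. Then
\[
\int_Ufz=t\int_U\nabla v\cdot\nabla z\qquad\forall z\in H^1(U).
\]
Hence $f$ has zero mean on each component, $\|f\|_{H^1(U)'}\le t\|\nabla v\|_U$, and
\[
\mathcal K=t\|\nabla v\|_U^2+t\|f\|_U^2=\int_Ufu .
\]
The field $g=\mathcal Bf$ satisfies $\int_Uu\,\dv g=\mathcal K$ and $t^{-1}\|g\|_U^2+t\|\nabla g\|_U^2\le C\mathcal K$, which proves (b).
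\end{proof}

\end{document}
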